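# One Turn Is Enough: The Power and the Price of Combining Incorrectness Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoare Logic, Incorrectness Logic (IL) and Sufficient Incorrectness Logic (SIL) are increasingly used together, in the expectation that a combination can do more than its parts. We determine how much more, for programs and assertions in linear integer arithmetic. We study the system that contains the loop rules of the three logics and *every* finitary rule on their triples that is sound for arbitrary atomic commands.

First, this system proves no new triples: each derivable triple has a Floyd-style proof in its own logic, at most exponentially larger. Second, when program points are kept distinct, every proof that an error is reachable normalises to one IL proof and one SIL proof that meet. Third, this one change of direction cannot be removed at any primitive recursive cost. Recovering a failing input from an IL proof is Ackermann-complete, even when the input is a single bit, and it is $\mathbf F_{d+2}$-complete for $d\ge1$ nested loop rules. In particular, the U-Turn algorithm has no primitive recursive extension to O'Hearn's full logic, whichever proof system is used for the backward pass.

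## 1 Introduction

Program logics now certify bugs as well as their absence. Hoare Logic (HL) bounds the outcomes of a program. Incorrectness Logic [15, 21] works forward and certifies that certain outcomes occur. Sufficient Incorrectness Logic [2] works backward and certifies that certain inputs can lead to an error. Since these guarantees are complementary, several systems combine them, including Local Completeness Logic [6], Exact Separation Logic [12] and UNTer [18].

Ascari, Bruni, Gori and Raad [1] ask what such combinations can gain in general, and which direction of analysis should come first. Their U-Turn system replays an IL derivation backward and produces a SIL derivation that exhibits causes for any chosen error. It applies to derivations that unroll each loop a fixed number of times. They set aside the variant rules, which summarise unboundedly many iterations, and leave open how far the idea extends to mixtures of over- and under-approximation.

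**The Problem.** Completeness theorems [2, 3, 14, 15, 18] do not answer these questions. With arbitrary sets of states as assertions, each logic is already complete. An automatic prover, however, needs decidable entailment and proofs of reasonable size. Each logic is then incomplete, and one logic might supply what another lacks.

*Example 1.1.* Let $r$ be

```
y := nondet(); ((i < x)?; i := i+1; y := y-i)*; (i = x ∧ y = 0)?
```

and regard termination as an error. Put $P=(i=0\land x\ge0)$ and $Q=(i=x\land y=0\land x\ge0)$. The IL triple $[P]\,r\,[Q]$ has a short proof with the linear variant $i=n\land 0\le n\le x$. The SIL triple $\langle P\rangle r\langle Q\rangle$ is valid too, since the program can choose $y=x(x+1)/2$. Its natural proof needs this nonlinear term. Could some rule avoid the term by using the IL proof, together with Hoare invariants and further passes in both directions?

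**Contribution.** We treat all such rules at once. Our system admits every inference between triples that remains sound when the atomic commands are reinterpreted, and allows these inferences to be nested with the variant rules. We prove three results.

1. **Combining yields no new triples** (Theorem 3.3). Every derivable HL, IL or SIL triple has a certificate that uses only its own logic. The answer in Example 1.1 is therefore no.
2. **One turn is enough** (Theorem 3.6). A combined proof that an error is reachable can be replaced, at doubly exponential cost, by an IL certificate for a prefix of the program and a SIL certificate for the rest.
3. **That turn is worth an Ackermannian factor** (Theorems 4.1 and 4.2). We give matching bounds on the cost of reversing a proof, for every nesting depth of the variant rule.

**Structure of the Paper.** Section 2 fixes notation. Section 3 presents the combined system and its normal forms. Section 4 determines the price of reversal and compares our results with earlier work. Section 5 concludes. Full proofs are in Appendix A.

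## 2 Background

### 2.1 Regular Commands

A store $\sigma$ maps a finite set of variables, logical ones included, to $\mathbb Z$. Commands are

$$r ::= a \mid b? \mid r;r \mid r\boxplus r \mid r^*.$$

A guard $b$ is a Presburger formula, and $\mathtt{skip}$ is $\mathit{true}?$. An *action* $a$ is a name for a Presburger-definable relation $\to_a$ on stores. This covers the linear and nondeterministic assignments of [1]. An error flag is an ordinary variable.

We describe control flow by guarded strings [10]. A *trace* is a word $\beta_0a_1\beta_1\cdots a_k\beta_k$, where each $\beta_i$ is a truth assignment to the guards. The product $X\cdot Y$ joins traces that agree on the shared assignment. Put $G(b?)=\{\beta:\beta\models b\}$, and let $G(a)$ consist of all traces $\beta a\beta'$. Extend $G$ to commands by product, union and iteration.

Let $\beta(\sigma)$ be the assignment true at $\sigma$. A path $\sigma_0\to_{a_1}\cdots\to_{a_k}\sigma_k$ is an *execution of $r$* if its trace $\beta(\sigma_0)a_1\cdots a_k\beta(\sigma_k)$ lies in $G(r)$. We allow regular sets of traces in place of commands.

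The *residuals* of $G(r)$ are $\emptyset$ and the sets obtained from $G(r)$ by applying zero or more operations

$$\partial_{\beta,a}X=\{w:\beta a w\in X\}.$$

There are $2^{O(|r|)}$ of them, and they depend only on the guards of $r$.

### 2.2 Assertion Language

Assertions are Presburger formulas, identified with the sets they define. We write $\|\cdot\|$ for the maximum norm. The next fact follows from elementary quantifier elimination [16] and the determinant bound on solutions of integer linear systems [9].

**Fact 2.1.** Presburger arithmetic is decidable in elementary time. For a formula $\varphi(\bar x,\bar y)$ of size $s$ there is a bound $C$, elementary in $s$, such that whenever $\varphi(\bar x,\bar y)$ has a solution $\bar y$, it has one with $\|\bar y\|\le C(\|\bar x\|+1)$.

### 2.3 The Three Logics

We use three kinds of triples and a reachability judgment.

| Judgment | Meaning |
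|---|---|
| HL: $\{P\}r\{Q\}$ | every execution of $r$ from $P$ ends in $Q$ |
| IL: $[P]r[Q]$ | every store in $Q$ ends an execution of $r$ from $P$ |
| SIL: $\langle P\rangle r\langle Q\rangle$ | every store in $P$ starts an execution of $r$ into $Q$ |
| $P\leadsto_r Q$ | some execution of $r$ leads from $P$ to $Q$ |

*Time reversal* reverses all actions and traces and swaps pre- and postconditions. It exchanges IL and SIL.

The *variant rule* of SIL is

$$\frac{\langle V(n+1)\land n\ge0\rangle\ r\ \langle\exists m.\ 0\le m\le n\land V(m)\rangle}{\langle\exists n\ge0.\ V(n)\rangle\ r^*\ \langle V(0)\rangle}$$

where $r$ neither reads nor writes $n$. The variant rule of IL is its time reversal, which subsumes O'Hearn's Backwards Variant rule.

The *quantifier rule* prefixes both assertions of a triple with $\exists z$, where $r$ neither reads nor writes $z$. For HL we also allow $\forall z$.

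### 2.4 Certificates

We state each logic in the style of Floyd [7], on the determinised control flow. Provability then depends only on $G(r)$, and not on how $r$ is written.

A *rank of depth $d$* is an element of $[0,K]\times(\mathbb N\times[0,K])^d$, ordered lexicographically, where $K$ is a constant. The bounded entries record control positions. The $d$ unbounded entries correspond to nested variants.

**Definition 2.2.** A *certificate of depth $d$* for $\langle P\rangle r\langle Q\rangle$ gives a formula $S_X(\sigma,\rho)$ for each residual $X$ of $G(r)$, where $\rho$ ranges over ranks of depth $d$, such that:

- **(C1)** Every $\sigma\in P$ satisfies $S_{G(r)}(\sigma,\rho)$ for some $\rho$.
- **(C2)** If $S_X(\sigma,\rho)$ holds, then either $\beta(\sigma)\in X$ and $\sigma\in Q$ (the certificate *stops*), or there are $\sigma\to_a\sigma'$ and $\rho'<\rho$ with $S_{\partial_{\beta(\sigma),a}X}(\sigma',\rho')$.

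IL certificates are obtained by time reversal. An HL certificate has depth $0$ and consists of assertions $I_X$ such that:

- $P\subseteq I_{G(r)}$;
- $\sigma\in I_X$ and $\sigma\to_a\sigma'$ imply $\sigma'\in I_{\partial_{\beta(\sigma),a}X}$;
- $\sigma\in I_X$ and $\beta(\sigma)\in X$ imply $\sigma\in Q$.

Certificates are sound, by induction on the rank or on the execution, and checking them is decidable. They are incomplete, because the valid triples of each kind are not recursively enumerable.

### 2.5 Fast-Growing Complexity

Let $F_1(x)=2x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$, where the exponent denotes iteration. Let $F_\omega(x)=F_{x+1}(x)$. Thus $F_2$ is exponential and $F_3$ is a tower of exponentials. The definition gives

$$F_2^{\,c}(F_k(x))\le F_k(x+c)\qquad(k\ge3).\tag{1}$$

Following Schmitz [20], for $3\le\alpha\le\omega$ let $\mathscr F_{<\alpha}$ be the class of functions computable in time bounded by a fixed iterate of some $F_k$ with $k<\alpha$. The class $\mathbf F_\alpha$ contains the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$. Hardness refers to reductions in $\mathscr F_{<\alpha}$, and no $\mathbf F_\alpha$-hard problem is solvable in $\mathscr F_{<\alpha}$ [20].

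The class $\mathbf F_3$ is Tower, and $\mathscr F_{<3}$ consists of the elementary functions. The class $\mathbf F_\omega$ is Ackermann, and $\mathscr F_{<\omega}$ consists of the primitive recursive functions.

## 3 Combining the Logics

A *model* is a set of worlds, each carrying a store, with an arbitrary relation on worlds for each action. Assertions and guards are evaluated at the store of a world. Executions and judgments are interpreted as before. In the *standard model* $M$, the worlds are the stores and the actions have their intended meaning. A judgment is *valid* if it holds in $M$.

**Definition 3.1.** An inference from finitely many judgments to a judgment is *generic* if every model of the premises satisfies the conclusion. A *combined derivation* is a sequence of judgments, each of which is one of the following:

1. a valid judgment about a single action or test;
2. a triple accompanied by a certificate;
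3. the conclusion of a variant rule, a quantifier rule or a generic inference whose premises occur earlier.

Its *size* is its total length. The *depth* of a judgment is $0$ in case 1 and the depth of the certificate in case 2. In case 3 it is the largest depth of a premise, plus one for a variant rule.

Combined derivations are sound, since $M$ is a model. The justification of a generic inference is not counted in the size.

*Example 3.2.* The rules for consequence, sequencing, choice, disjunction and unrolling are generic in all three logics. So are Hoare's invariant rule and rewriting by the laws of Kleene algebra with tests. Hence the system contains the heap-free derivations of [1] over our assertion language. It also contains mixed rules such as

$$\frac{\langle P\rangle r\langle Q\rangle\quad\{P\}r\{R\}}{\langle P\rangle r\langle Q\land R\rangle}\qquad
\frac{[P]r_1[R]\quad\{P\}r_1;r_2\{Q\}}{\{R\}r_2\{Q\}}\qquad
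\frac{[P]r_1[R]\quad R\leadsto_{\mathtt{skip}}R\quad\langle R\rangle r_2\langle Q\rangle}{P\leadsto_{r_1;r_2}Q}.$$

Exact triples, and triples valid in both IL and SIL, are represented by pairs of judgments.

### 3.1 No New Triples

**Theorem 3.3 (Conservativity).** *If an HL, IL or SIL triple has a combined derivation of size $N$ and depth $d$, then it has a certificate of depth at most $d$ and size $2^{\mathrm{poly}(N)}$. The certificate is computable in elementary time.*

*Proof sketch.* All Hoare triples of the derivation hold in one finite quotient of $M$. For a generic inference with a SIL conclusion, we compute on this quotient the states from which the goal can be forced by starting, and possibly abandoning, the executions promised by the SIL premises. This gives a certificate. If some state of the precondition were left over, we could build a model of all the premises that refutes the conclusion. ∎

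*Example 3.4.* Return to Example 1.1, and let $P'\subseteq P$ allow infinitely many values of $x$. Suppose $\langle P'\rangle r\langle Q\rangle$ had a certificate. Take its formula for the residual after the first action, restrict it to $i=0$, and project it to $(x,y)$. The result is an infinite Presburger subset of the parabola $y=x(x+1)/2$. This is impossible, because an infinite semilinear set contains three collinear points.

So every store in $P$ causes the error, and IL proves the error reachable. Yet by Theorem 3.3, no combined derivation establishes a sufficient precondition $P'\subseteq P$ covering infinitely many values of $x$.

### 3.2 One Turn Is Enough

A bug report need not be a triple: it may only claim $P\leadsto_rQ$. The last rule of Example 3.2 proves such a claim from two directions. We show that this one pattern suffices.

**Definition 3.5.** A *junction* for $P\leadsto_rQ$ consists of a satisfiable assertion $R$, regular trace sets $X,Y$ with $X\cdot Y\subseteq G(r)$, and certificates for $[P]X[R]$ and $\langle R\rangle Y\langle Q\rangle$.

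Call $r$ *labelled* if no action name occurs twice in it. Any command becomes labelled when its actions are named by their program points. This does not affect syntax-directed proofs. It only prevents a generic inference from using the fact that two program points hold the same code.

**Theorem 3.6 (Normal form).** *Let $r$ be labelled. If $P\leadsto_rQ$ has a combined derivation of size $N$ and depth $d$, then it has a junction of depth at most $d$ and size $2^{2^{\mathrm{poly}(N)}}$. The junction is computable in elementary time.*

The derivation may alternate between the logics any number of times, and may use auxiliary commands unrelated to $r$. The content of the theorem is the size bound. Every execution gives a junction, but Section 4 shows that the shortest execution can be Ackermannian in $N$.

## 4 The Price of Reversing Direction

The *cause problem* takes a derivation of $[P]r[Q]$ and a store $\sigma'\in Q$. It asks for a store in $P$ from which $r$ can reach $\sigma'$. U-Turn solves it for derivations without the variant rule. We determine its complexity in general.

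**Theorem 4.1 (Upper bound).** *There is an elementary function $e$ such that the following holds for all $d\ge1$. Given a combined derivation of $[P]r[Q]$ of depth at most $d$ and a store $\sigma'\in Q$, of total size $N$, an execution of $r$ from $P$ to $\sigma'$ is computable in time $F_{d+2}(e(N))$. The same bound holds for extracting an execution from a derivation of $P\leadsto_rQ$ with $r$ labelled.*

An execution gives a triple between two single stores, which both IL and SIL prove by unrolling. So a U-turn is always possible at this cost. The next theorem shows that the cost is unavoidable.

**Theorem 4.2 (Lower bound).** *Let $T$ be a deterministic Turing machine, $w$ a word, and $d,n\ge1$. In time polynomial in $|T|,|w|,d,n$ one can construct a command $r$ and an IL derivation of $[P]r[Q]$ such that:*

1. *$r$ uses only linear assignments, nondeterministic assignments and quantifier-free guards;*
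2. *the derivation has depth $d$ and uses only O'Hearn's rules;*
3. *$Q$ is satisfiable, and $P$ fixes all program variables except one bit $b$;*
4. *every execution of $r$ starts with $b=1$ if $T$ accepts $w$ within $F_{d+2}(n)$ steps, and with $b=0$ otherwise.*

**Corollary 4.3.** *The cause problem is $\mathbf F_{d+2}$-complete at each depth $d\ge1$, and Ackermann-complete at unbounded depth. That is, it is solvable within the time bound of the class, and every problem of the class reduces to reading one bit of any solution.*

In particular, it is Tower-complete already for loops that are not nested.

Call an IL triple *non-vacuous* if its postcondition is satisfiable, and a SIL triple non-vacuous if its precondition is.

**Corollary 4.4.** *There are labelled commands $r$ for which $\mathit{true}\leadsto_r\mathit{true}$ follows from one IL derivation and one SIL derivation, both of depth $d$ and polynomial size, with the following properties.*

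1. *In one family $r_{d,n}$, of size polynomial in $d$ and $n$, every valid non-vacuous IL or SIL triple about $r_{d,n}$ has size at least $F_{d+2}(n-O(1))$.*
2. *In a second family, the input and output are single bits. Take any sound proof system for IL or SIL triples whose proofs are checkable in elementary time. Its shortest proofs of non-vacuous triples about these commands have no size bound in $\mathscr F_{<d+2}$. When $d$ varies, they have no primitive recursive size bound.*

Part 2 places no restriction on the reasoning inside a proof. It applies, for example, to a general-purpose proof assistant.

*Remark 4.5.* The difficulty persists for machine integers. In the proof of Theorem 4.2, use a polynomial-space machine, restrict values to polynomially many bits, and start the simulation counter at its largest value. The resulting command has one loop, and its cause problem is PSPACE-hard.

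### 4.1 Relation with U-Turn and Other Combinations

U-Turn produces non-vacuous SIL triples, and the kernel of UNTer produces triples valid in both logics. By Corollary 4.4, every format that describes a bug by one such triple can be Ackermannianly larger than a junction. By Theorem 3.6, no combined derivation improves on junctions by more than two exponentials.

The soundness of the junction pattern is known. Ball [4] and Ball, Kupferman and Yorsh [5] show reachability in an abstract transition system by following one kind of must-transition with the other. Theorem 3.6 is a converse, for proofs with unbounded loops and arbitrary generic rules.

Kozen and Tiuryn [11] study all relationally valid rules of propositional Hoare Logic. Our generic inferences extend that notion to several logics, and we nest them with induction on integers.

Frenkel et al. [8] show that forward-backward reasoning strengthens safety proofs when the shape of assertions is restricted. This is consistent with Theorem 3.3, where assertions are closed under Boolean operations and quantifiers. Weiser, Esen and Rümmer [22] translate forward and backward symbolic execution proofs into IL. Corollary 4.3 limits translations between the two directions once variants are allowed.

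Our proofs borrow three ideas. The fixpoint in Lemma A.2 adapts Pratt's elimination method [17]. The lower bound runs the loop programs of Meyer and Ritchie [13] in reverse. The upper bound is a length bound for controlled descending sequences, in the manner of [19].

## 5 Conclusions

Over linear arithmetic, generic combinations of HL, IL and SIL prove the same triples as the Floyd-style logics taken separately. They do shorten proofs that a bug exists, by exactly one level of the fast-growing hierarchy for each nested variant. Up to an elementary factor, a single meeting of the two directions obtains all of this gain. Neither direction can be preferred in general, and a short proof that an error occurs need not reveal even one bit of its cause.

**Future Works.** Generic inferences cannot use relational properties of actions, such as determinism or commutation. We also do not treat heaps or divergence triples. The lower bounds remain valid under such extensions, and it would be interesting to know which of them preserve Theorems 3.3 and 3.6. We do not know whether the exponential costs in those two theorems are necessary.

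## A Proofs

### A.1 A Finite Quotient

Fix a combined derivation $\Delta$ of size $N$. Actions and guards are those occurring in $\Delta$. Let $\Phi$ be a finite set of assertions containing the guards, preconditions, postconditions and HL certificates of $\Delta$.

A *colour* is a nonempty class of stores that agree on $\Phi$. We write $c(\sigma)$ for the colour of $\sigma$, and $\beta(c)$ for the guard assignment of $c$. The colour of a world is the colour of its store.

The model $M_\Phi$ has the colours as worlds, each carrying one of its stores. It has an edge $c\to_ac'$ when $\sigma\to_a\sigma'$ for some $\sigma\in c$ and $\sigma'\in c'$. Projecting executions to colours gives two facts about judgments over $\Phi$.

- **(Q1)** Valid IL, SIL and reachability judgments hold in $M_\Phi$.
- **(Q2)** If every edge of a model projects to an edge of $M_\Phi$, then the model satisfies every HL triple that $M_\Phi$ satisfies. In particular, such triples remain true in the quotient when $\Phi$ is enlarged.

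**Lemma A.1.** *One can choose $\Phi$, with $O(N)$ members and total size $2^{\mathrm{poly}(N)}$, so that every HL triple of $\Delta$ holds in $M_\Phi$.*

*Proof.* We go through $\Delta$ in order and enlarge $\Phi$ when needed.

Valid atomic triples hold in $M_\Phi$, because each edge is realised by stores. The conditions on an HL certificate transfer for the same reason. For a generic inference, the premises hold in $M_\Phi$ by induction and (Q1), so the conclusion holds too.

Consider a quantifier rule with premise $\{P\}r\{Q\}$. For each of the $O(|r|)$ points $p$ of the control-flow graph of $r$, let $I_p$ be the union of the colours reachable at $p$ from $P$ in $M_\Phi$. These assertions form an inductive annotation of the premise in $M$. Since $r$ does not involve $z$, the assertions $\exists z.I_p$ (respectively $\forall z.I_p$) form an inductive annotation of the conclusion. After we add them to $\Phi$, the conclusion holds in the quotient.

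In all, $O(N)$ assertions are added, and each rule multiplies the total size by at most $2^{O(N)}$. ∎

### A.2 Composing Certificates

A *plan* has finitely many *tasks* $\tau$. Each task has a definable set $S_\tau$ of stores and a definable rank function $\rho_\tau$ on $S_\tau$. The plan also has a definable partial function $\mathrm{next}$, defined on some pairs $(\tau,\sigma)$ with $\sigma\in S_\tau$, such that

$$\mathrm{next}(\tau,\sigma)=(a,\tau',\sigma')\quad\text{implies}\quad\sigma\to_a\sigma',\quad\sigma'\in S_{\tau'},\quad\rho_{\tau'}(\sigma')<\rho_\tau(\sigma).$$

A SIL certificate gives a plan whose tasks are its residuals. For $\tau=X$, take $S_\tau=\exists\rho.S_X$ and let $\rho_\tau$ be the least rank. Leave $\mathrm{next}$ undefined where the certificate can stop. Elsewhere choose the least step allowed by (C2), in a fixed definable well-order of actions and stores. Several certificates give one plan by disjoint union, with shorter ranks padded by zeros.

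We abstract a plan using colours.

- There is a *move* $(c,\tau)\to_a(c',\tau')$ if $\mathrm{next}(\tau,\sigma)=(a,\tau',\sigma')$ for some $\sigma\in c$ and $\sigma'\in c'$.
- The pair $(c,\tau)$ is *terminal* if $\mathrm{next}(\tau,\sigma)$ is undefined for some $\sigma\in c\cap S_\tau$.
- A *witness* of $(c,\tau)$ is a finite, possibly empty, sequence of moves from $(c,\tau)$ to a terminal pair.
- The task $\tau$ is *available* at $c$ if $c\subseteq S_\tau$.

An available task has a witness, obtained by iterating $\mathrm{next}$. Suppose the plan includes a certificate of a triple $\langle P_i\rangle r_i\langle Q_i\rangle$ of $\Delta$. Then its initial task is available at every $c\subseteq P_i$. Each witness of that task has a trace in $G(r_i)$ and ends in a colour inside $Q_i$.

Now fix $Q\in\Phi$ and a finite family $\mathcal Y$ of trace sets closed under residuals. Consider pairs $(c,Y)$ with $Y\in\mathcal Y$. Such a pair is a *goal* if $\beta(c)\in Y$ and $c\subseteq Q$. A witness with colours $c_0,\dots,c_k$ and actions $a_1,\dots,a_k$, when *read from* $Y$, visits the pairs $(c_j,Y_j)$, where $Y_0=Y$ and $Y_{j+1}=\partial_{\beta(c_j),a_{j+1}}Y_j$.

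Let $L_0$ be the set of pairs that are not goals. Let $L_{k+1}$ contain those $(c,Y)\in L_k$ for which every task available at $c$ has a witness that stays in $L_k$ when read from $Y$. This decreasing sequence stabilises at a set $L$.

**Lemma A.2.** *Let $Y\in\mathcal Y$. Suppose each store $\sigma$ of an assertion $R$ satisfies one of the following:*

- *(a) $(c(\sigma),Y)\notin L$;*
- *(b) $\sigma\in S_\tau$ for some task $\tau$ such that no witness of $(c(\sigma),\tau)$ stays in $L$ when read from $Y$.*

*Then $\langle R\rangle Y\langle Q\rangle$ has a certificate with the depth of the plan. Its size is at most the combined size of the plan and $\Phi$, times a polynomial in the numbers of colours, tasks and members of $\mathcal Y$.*

*Proof.* The *level* of a pair is the least $k$ for which it lies outside $L_k$, or $\infty$ if it lies in $L$. Finite levels are at most the number $m$ of pairs.

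Call $(c,\tau,Z)$ *$k$-forcing* if every witness of $(c,\tau)$, read from $Z$, visits a pair of level less than $k$. If $(c,Z)$ has finite level $k\ge1$, then by definition $(c,\tau,Z)$ is $k$-forcing for some task $\tau$ available at $c$.

For $Z\in\mathcal Y$, let $S'_Z(\sigma,\rho)$ hold in either of two cases:

- $(c(\sigma),Z)$ is a goal and $\rho$ is zero;
- for some $\tau$ and $1\le k\le m+1$, we have $\sigma\in S_\tau$, the triple $(c(\sigma),\tau,Z)$ is $k$-forcing, and $\rho=(k,\rho_\tau(\sigma))$.

The entry $k$ merges with the first bounded entry of $\rho_\tau(\sigma)$, so the depth is unchanged. The formula is a finite disjunction of the stated size. Condition (C1) follows from the level in case (a), and by taking $k=m+1$ in case (b).

For (C2), suppose $S'_Z(\sigma,\rho)$ holds, and put $c=c(\sigma)$. If $(c,Z)$ is a goal, the certificate stops. Otherwise the second case applies, with some $k$ and $\tau$. If $(c,Z)$ has level $k'<k$, replace $k$ by $k'$ and $\tau$ by an available $k'$-forcing task. This lowers the rank, so we may assume that the level of $(c,Z)$ is at least $k$.

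Then $(c,\tau)$ is not terminal, since the empty witness would contradict $k$-forcing. Hence $\mathrm{next}(\tau,\sigma)=(a,\tau',\sigma')$ is defined. Put $Z'=\partial_{\beta(c),a}Z$. Prefixing this move to any witness of $(c(\sigma'),\tau')$ gives a witness of $(c,\tau)$, which must visit a level below $k$ after its first pair. So $(c(\sigma'),\tau',Z')$ is $k$-forcing. Therefore $S'_{Z'}$ holds of $\sigma'$ with the smaller rank $(k,\rho_{\tau'}(\sigma'))$. ∎

### A.3 Proof of Theorem 3.3

Take $\Phi$ from Lemma A.1. For an HL triple $\{P\}r\{Q\}$, let $I_X$ be the union of the colours reachable from $P$ in $M_\Phi$ along a path that leaves the residual $X$. This is a certificate, because the triple holds in $M_\Phi$.

For the other triples we use induction along $\Delta$. By time reversal it suffices to treat a conclusion in SIL. Certified triples need no work, and valid atomic triples have immediate certificates of depth $0$.

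**Case: quantifier rule.** Replace each $S_X$ by $\exists z.S_X$. Conditions (C1) and (C2) are preserved, because $r$ does not involve $z$.

**Case: variant rule.** Let $(S_X)$ certify the premise, with bound $K$. Put $\top=(K+1,0,\dots,0)$, which exceeds all its ranks. Write $X\subseteq_\sigma Y$ if every trace of $X$ starting with $\beta(\sigma)$ lies in $Y$. For a residual $Y$ of $G(r^*)$, let $S'_Y(\sigma,(0,j,\rho))$ hold in either of two cases:

- (i) $\rho=\top$, $\sigma\in V(j)$ and $G(r^*)\subseteq_\sigma Y$;
- (ii) $j\ge1$, and $S_X(\sigma[n\mapsto j-1],\rho)$ holds for some residual $X$ of $G(r)$ with $X\cdot G(r^*)\subseteq_\sigma Y$.

Case (i) gives (C1). It suffices to check (C2) at the least rank for given $Y$ and $\sigma$.

Suppose that rank comes from (i). If $j\ge1$, then (C1) for the premise gives a smaller rank through (ii), with $X=G(r)$. So $j=0$. Then $\sigma\in V(0)$ and $\beta(\sigma)\in Y$, and the certificate stops.

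Suppose the rank comes from (ii). If the old certificate could stop, then $\sigma\in V(m)$ for some $0\le m<j$, and $\beta(\sigma)\in X$ would give $G(r^*)\subseteq_\sigma Y$. Case (i) would then give a smaller rank. So the old certificate takes a step. Its action $a$ occurs in $r$, since $S_\emptyset$ is empty by soundness. Hence $a$ does not involve $n$, and the same step can be taken from $\sigma$. Since

$$(\partial_{\beta(\sigma),a}X)\cdot G(r^*)\subseteq\partial_{\beta(\sigma),a}Y,$$

case (ii) holds after the step, with a smaller rank. The depth has increased by one.

**Case: generic inference** with conclusion $\langle P\rangle r\langle Q\rangle$. Form a plan from the certificates of the SIL premises. Compute $L$ for $Q$ and the residuals of $G(r)$. By Lemma A.2(a), it suffices to show that $(c,G(r))\notin L$ for every colour $c\subseteq P$.

Suppose $(c_0,G(r))\in L$ with $c_0\subseteq P$. Build a tree whose worlds are labelled by pairs in $L$, with this pair at the root. To each world labelled $(c,Y)$, and for each task available at $c$, attach a fresh outgoing path that follows a witness staying in $L$ when read from $Y$. Repeat this at all new worlds. Each world carries some store of its colour.

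Take the disjoint union of this tree and $M$. For each tree world $t$, carrying the store $\sigma'$, and each edge $\sigma\to_a\sigma'$ of $M$, add an edge $\sigma\to_at$. This model satisfies all the premises.

- HL premises hold by Lemma A.1 and (Q2).
- Reachability premises hold inside $M$.
- SIL premises hold at worlds of $M$ by validity, and at tree worlds by the attached paths.
- IL premises hold at worlds of $M$ by validity. For a tree world $t$ in the postcondition, take an execution in $M$ that ends at its store, and redirect the last edge to $t$. If the execution has no edge, $t$ alone is the required execution.

No edge leaves the tree, and no label is a goal. So no execution of $r$ leads from the root into $Q$. This contradicts genericity.

**Size.** There are $2^{O(N)}$ colours, residuals and tasks at each step. Each of the at most $N$ steps therefore multiplies the total size, including that of $\Phi$, by $2^{\mathrm{poly}(N)}$. All finite sets used in the construction are computable in elementary time by Fact 2.1. ∎

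### A.4 Proof of Theorem 3.6

Reachability judgments arise only as atomic axioms or by generic inferences. So $P\leadsto_rQ$ holds in every model of the triples of $\Delta$ and its atomic reachability axioms. We list three situations that give a small junction. We then show that, if none occurs, one such model refutes $P\leadsto_rQ$.

**Control flow.** Add symbols $\mathit{in}$ and $\mathit{out}$ for the entry and exit of $r$. Write $p\prec_ca$ if control can pass from just after $p$ to just before $a$ using only tests true in $c$. Since $r$ is labelled, a path with colours $c_0,\dots,c_k$ and actions $a_1,\dots,a_k$ is an execution of $r$ exactly when

$$\mathit{in}\prec_{c_0}a_1\prec_{c_1}\cdots\prec_{c_{k-1}}a_k\prec_{c_k}\mathit{out}.$$

Let $\mathrm{Suf}_p$ be the set of traces from just after $p$ to the exit. Let $\mathrm{Pre}_a$ be the set of traces from the entry to just before $a$. Both are empty for actions outside $r$. Then $\partial_{\beta(c),a}\mathrm{Suf}_p$ equals $\mathrm{Suf}_a$ if $p\prec_ca$, and is empty otherwise. The time reversal of this statement holds for $\mathrm{Pre}$.

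**Plans.** By Theorem 3.3, the SIL triples of $\Delta$ give a plan, and the IL triples give a time-reversed plan. Call their tasks the *main* tasks. Enlarge $\Phi$ so that, for each main task $\tau$, the colour of a store determines whether it lies in $S_\tau$ and which action, if any, $\mathrm{next}$ takes. This adds $2^{\mathrm{poly}(N)}$ assertions.

For a main task $\tau$ available at $c$, let $\mu(c,\tau)$ be the least value of $\rho_\tau$ on $c$. For each such value $\mu$, add to the corresponding plan a copy of its main tasks restricted to stores of rank below $\mu$. These copies are definable and closed under $\mathrm{next}$.

Apply Section A.2 to the SIL plan, to $Q$, and to the sets $\mathrm{Suf}_p$ and $\emptyset$. Call the result $L^{\mathrm{SIL}}$. Apply it in reversed time to the IL plan, to $P$, and to the sets $\mathrm{Pre}_a$ and $\emptyset$. Call the result $L^{\mathrm{IL}}$. Define sets of actions

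$$D_c=\{p:(c,\mathrm{Suf}_p)\in L^{\mathrm{SIL}}\},\qquad U_c=\{a:(c,\mathrm{Pre}_a)\in L^{\mathrm{IL}}\}.$$

Informally, a model can make $p\in D_c$ a dead end and $a\in U_c$ unreachable.

**Junctions.** Each of the following situations gives a junction.

- **(J1)** Some colour $c\subseteq P\cap Q$ has $\beta(c)\in G(r)$.
- **(J2)** Some edge $c\to_ac'$ of $M_\Phi$ has $a\notin U_c$ and $a\notin D_{c'}$.
- **(J3)** There are $\sigma\in c$, an action $a\notin U_c$, a SIL task $\tau$ and a step $\sigma\to_a\sigma'\in c'\cap S_\tau$, such that no witness of $(c',\tau)$ stays in $L^{\mathrm{SIL}}$ when read from $\mathrm{Suf}_a$. We also count the time reversal of this situation as (J3).

For (J1), take $R=c$ and $X=Y=\{\beta(c)\}$.

For (J2) and (J3), take $X=\mathrm{Pre}_a\cdot G(a)$ and $Y=\mathrm{Suf}_a$. Let $R$ be the set of $a$-successors of $c$ that lie in $c'$, intersected with $S_\tau$ in (J3). Lemma A.2 certifies $\langle R\rangle Y\langle Q\rangle$, and its time reversal certifies $[P]\mathrm{Pre}_a[c]$. One more step, at a new largest rank, extends the latter to $[P]X[R]$. The reversed form of (J3) is symmetric.

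The numbers of colours and tasks are doubly exponential, so these junctions have the required size and depth. They can be found in elementary time. From now on, assume that none of (J1)–(J3) occurs.

**Marked witnesses.** We give each edge one mark, $\mathsf D$ or $\mathsf U$. On an edge $c\to_ac'$, the mark $\mathsf D$ is *legal* if $a\in D_{c'}$, and $\mathsf U$ is legal if $a\in U_c$. Since (J2) fails, every edge of $M_\Phi$ has a legal mark.

A *clash* is a $\mathsf D$-edge with action $p$ followed, at a world of colour $c$, by a $\mathsf U$-edge with action $a$, where $p\prec_ca$.

*Claim. Let $\tau$ be a main SIL task available at $c$. Then $(c,\tau)$ has a legally marked witness without clashes. Moreover, its first edge, if it has one, is marked $\mathsf D$ whenever its action $a$ satisfies $a\notin U_c$ or $p\prec_ca$ for some $p\in D_c$.*

For terminal pairs take the empty witness. Every other pair determines its first action $a$. Call the pair *critical* if $a\notin U_c$.

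We use the following splicing operation. Take a witness, and suppose the claim is known for all critical pairs on it after the start. Cut the witness at the first such pair, if there is one, and append the marked witness given by the claim. The appended part starts with $\mathsf D$, so there is no clash at the joint. Before the cut, $\mathsf U$ is legal on every edge except possibly the first. We mark the edges before the cut in one of two ways.

- (α) Suppose that the witness, after its first edge, stays in $L^{\mathrm{SIL}}$ when read from $\mathrm{Suf}_a$. Mark with $\mathsf D$ the longest initial segment whose consecutive actions are related by $\prec$, and mark the rest with $\mathsf U$. After an action $p$ of that segment the residual is $\mathrm{Suf}_p$, so the marks are legal. Maximality of the segment prevents a clash.
- (β) Suppose that $a\in U_c$. Mark every edge with $\mathsf U$.

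We first prove the claim for critical pairs, by induction on $\mu=\mu(c,\tau)$. Choose $\sigma\in c$ of rank $\mu$, and let $\mathrm{next}(\tau,\sigma)=(a,\tau',\sigma')$. The store $\sigma'$ belongs to the copy of $\tau'$ restricted to ranks below $\mu$. Since (J3) fails, this copy has a witness from $c(\sigma')$ that stays in $L^{\mathrm{SIL}}$ when read from $\mathrm{Suf}_a$. It is also a witness for the main task $\tau'$, and every pair on it has $\mu$-value below $\mu$. Prefix the move from $(c,\tau)$, splice by the induction hypothesis, and use (α).

Now let $(c,\tau)$ be non-critical. If $p\prec_ca$ for some $p\in D_c$, then $(c,\mathrm{Suf}_p)\in L^{\mathrm{SIL}}$. So $\tau$ has a witness that stays in $L^{\mathrm{SIL}}$ when read from $\mathrm{Suf}_p$. After its first edge the residual is $\mathrm{Suf}_a$, so we can splice and use (α). If there is no such $p$, splice any witness and use (β). This proves the claim.

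Time reversal exchanges $\mathsf D$ and $\mathsf U$. So each main IL task available at $c$ has a legally marked witness path into $c$ without clashes. Its last edge, with action $p$, is marked $\mathsf U$ whenever $p\prec_ca$ for some $a\in U_c$.

**The countermodel.** Start with one isolated world for each colour. For each edge of $M_\Phi$, add two fresh worlds joined by a legally marked copy of that edge. To every world, attach a fresh outgoing path for each available main SIL task and a fresh incoming path for each available main IL task, as given by the claim. Repeat this at all new worlds.

This model satisfies the HL triples of $\Delta$ by (Q2), and the IL and SIL triples by the attached paths. It satisfies the atomic reachability axioms by the initial worlds and edges.

The model has no clash. Suppose that actions $p$ and $a$ clash at a world of colour $c$. Legality gives $p\in D_c$ and $a\in U_c$. By the claim, the $\mathsf U$-edge is not the first edge of an outgoing path attached to this world. By its time reversal, the $\mathsf D$-edge is not the last edge of an incoming path attached to it. So both edges were present when the world was created. They are then consecutive edges of one marked witness, which has no clash.

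Finally, suppose the model has an execution of $r$ from $P$ to $Q$. Since (J1) fails, the execution has at least one edge. Its first colour $c_0$ and first action $a_1$ satisfy $c_0\subseteq P$ and $\mathit{in}\prec_{c_0}a_1$. So $(c_0,\mathrm{Pre}_{a_1})$ is a goal in reversed time, and $a_1\notin U_{c_0}$. The first edge is therefore marked $\mathsf D$. Symmetrically, the last edge is marked $\mathsf U$. Somewhere along the execution a $\mathsf D$-edge is followed by a $\mathsf U$-edge, and this is a clash.

Thus the model refutes $P\leadsto_rQ$, a contradiction. ∎

### A.5 The Bounds of Section 4

**Proof of Theorem 4.1.** Theorem 3.3 gives an IL certificate. Starting from $\sigma'$, follow (C2) in reversed time until the certificate stops. This traces an execution from $P$ to $\sigma'$.

By Fact 2.1, there is an elementary $C\ge2$ such that each step can be chosen to take a store and rank of norm at most $x$ to a store and rank of norm at most $C(x+1)\le F_1^C(x)$. Put $B=C(K+1)$. Choose an elementary $x_0\ge B$ that bounds $\sigma'$ and an initial rank. Then $x_t=F_1^{Ct}(x_0)$ bounds the norm at time $t$, and it also bounds $t$.

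We prove the following for $0\le j\le d$:

> If the first $2(d-j)$ entries of the rank are constant at times $t,\dots,t'-1$, then $x_{t'}\le F_{j+1}^B(x_t)$.

For $j=0$, only the last entry varies, so $t'-t\le K+1$ and the bound holds.

To pass from $j$ to $j+1$, first suppose that the next bounded entry is constant too. The unbounded entry after it cannot increase, so it takes at most $x_t+1$ values. By the induction hypothesis,

$$x_{t'}\le F_{j+1}^{B(x_t+1)}(x_t)\le F_{j+2}\bigl(B(x_t+1)\bigr)\le F_{j+2}^2(x_t).$$

The last step uses $B(x_t+1)\le x_t(x_t+1)\le F_2(x_t)$. The bounded entry takes at most $K+1$ values, and $2(K+1)\le B$. This completes the induction.

For $j=d$, the length of the execution and all its values are at most $F_{d+1}^B(x_0)\le F_{d+2}(x_0)$. Each step can be found by search, in time elementary in this number. Inequality (1) absorbs that overhead.

For a reachability judgment, apply Theorem 3.6 and choose a store of elementary size in $R$. Then follow both certificates from that store in the same way. ∎

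**Proof of Theorem 4.2.** We use working variables $\bar x$, which include $x$ and $b$, and scratch variables $\bar y$. Let $\mathcal N$ be the assertion $\bar x\ge0\land\bar y=0$. For a quantifier-free relation $\theta(\bar x,\bar x')$ on nonnegative values, the *block* $\lceil\theta\rceil$ is

$$\bar y:=\mathtt{nondet}();\ \ \theta(\bar x,\bar y)?;\ \ \bar x:=\bar y;\ \ \bar y:=0.$$

When we display $\theta$, working variables whose primed copy is not mentioned are unchanged. A valid IL or SIL triple about a block has a polynomial-size derivation by the atomic rules, sequencing and consequence.

Consider programs $\pi$ built from blocks that are total functions on $\mathcal N$, from sequencing, and from

$$\mathrm{loop}(i,\pi)=\bigl(\lceil i>0\land i'=i-1\rceil;\pi\bigr)^*;(i=0)?,$$

where $\pi$ leaves $i$ unchanged. Define $\pi^-$ by reversing all sequences and exchanging $\bar x$ and $\bar x'$ in every block. On $\mathcal N$, it denotes the converse of $\pi$.

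We claim that $[\mathcal N\land\Gamma]\,\pi^-\,[\mathcal N\land\Gamma]$ has a polynomial-size IL derivation whenever $\pi$ leaves the variables of $\Gamma$ unchanged. Its depth is the loop depth of $\pi$. For a block, the triple is valid by totality. Sequencing is immediate. For

$$\mathrm{loop}(i,\pi)^-=(i=0)?;\bigl(\pi^-;\lceil i'=i+1\rceil\bigr)^*,$$

use the variant $V(m)=\mathcal N\land\Gamma\land i=m$, and apply the induction hypothesis to $\pi$ with $\Gamma\land i=m$. The same induction derives $\langle\mathcal N\rangle\pi\langle\mathcal N\rangle$ in SIL.

Now put

$$\pi_1=\lceil x'=2x+1\rceil,\qquad\pi_{k+1}=\lceil i_k'=x+1\rceil;\mathrm{loop}(i_k,\pi_k).$$

The program $\pi_k$ has loop depth $k-1$ and replaces $x$ by $F_k(x)$.

Encode a configuration of $T$ by its state and by one natural number for each half of each tape, with the blank as digit $0$. A step of $T$ is then a finite disjunction of conjunctions of linear constraints. Let all other values, including halting configurations, stay unchanged. This gives a block $\mathit{step}$ that is a total function.

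Let $\pi$ be the following sequence.

1. A block that initialises all working variables, with $x=n$ and the initial configuration of $T$ on $w$.
2. The program $\pi_{d+1}$, repeated $n+1$ times. Afterwards $x=F_{d+2}(n)$.
3. The program $\lceil i'=x\rceil;\mathrm{loop}(i,\mathit{step})$.
4. A block that sets $b$ to $1$ if the state is accepting and to $0$ otherwise, and sets all other working variables to $0$.

The program $\pi$ has loop depth $d$. It is a constant function on the program variables, and its output bit $b$ is the required answer.

Take $r=\pi^-$ and $Q=\mathcal N$. Let $P$ say that $b\in\{0,1\}$ and that all other program variables are $0$. The reversed fourth block satisfies the IL triple from $P$ to $\mathcal N$, and the claim above covers the rest of $r$. This derives $[P]r[Q]$. Every execution of $r$ starts with the working variables equal to the output of $\pi$, which gives property 4. ∎

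**Proof of Corollary 4.3.** The upper bounds follow from Theorem 4.1, using $d\le N$ at unbounded depth.

For hardness, suppose $T$ decides a problem in time $F_{d+2}(p(|w|))$ with $p\in\mathscr F_{<d+2}$. Apply Theorem 4.2 with $n=p(|w|)$, and take the zero store as $\sigma'$. The bit $b$ of any cause decides $w$. For $\mathbf F_\omega$, take $d=n=p(|w|)$. ∎

**Proof of Corollary 4.4.** Label the command $r=\pi^-;\pi$. The derivations of $[\mathcal N]\pi^-[\mathcal N]$ and $\langle\mathcal N\rangle\pi\langle\mathcal N\rangle$ meet at $\mathcal N$. Every execution of $r$ starts and ends with the working variables equal to the output of $\pi$. Hence the precondition of a valid non-vacuous SIL triple about $r$ is a satisfiable formula that implies these values. The same is true of the postcondition of a valid non-vacuous IL triple.

For part 1, omit the machine and keep only stages 1 and 2 of $\pi$. The formula then implies $x=F_{d+2}(n)$. By Fact 2.1, a satisfiable formula of size $s$ has a solution of norm at most $F_2^c(s)$, for an absolute constant $c$. Inequality (1) gives $s\ge F_{d+2}(n-c)$.

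For part 2, keep all four stages. Suppose the proof sizes were bounded by a function in $\mathscr F_{<d+2}$. We could then enumerate and check all proofs up to that bound, find a non-vacuous triple about $r$, and read off $b$ using Fact 2.1. This would solve an $\mathbf F_{d+2}$-hard problem in $\mathscr F_{<d+2}$, which is impossible. Taking $d=n$ excludes a primitive recursive bound in the same way. ∎
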